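# A short proof of the Ramsey theorem for sunflowers with restricted kernel sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janzer, Jin, Sudakov and Wu considered families of $k$-sets with no $m$-petal sunflower whose kernel size lies in a set $L$. They determined, up to a factor depending on $k$, how large a subfamily with no intersection size in $L$ such a family must contain. We give short, self-contained proofs of both bounds, for all $k$, $L$ and $m$. The lower bound comes from a stopping rule for a sequence of random sets. The upper bound comes from a family whose elements are pairs of prefixes of two words.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$. Let $k\ge 0$, $m\ge 2$ and $L\subseteq\{0,\dots,k-1\}$. A *sunflower with $m$ petals* consists of $m$ distinct sets whose pairwise intersections all equal one set, the *kernel*. A family of $k$-sets is

- *$(L,m)$-free* if it contains no sunflower with $m$ petals whose kernel has size in $L$;
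- *$L$-avoiding* if no two of its members have intersection size in $L$.

In particular, a family is $(L,m)$-free if it has no $m$ members whose pairwise intersection sizes all lie in $L$.

The *$L$-ratio* of a finite nonempty family $\mathcal F$ is the maximum of $|\mathcal I|/|\mathcal F|$ over $L$-avoiding subfamilies $\mathcal I\subseteq\mathcal F$. Let $r_{\rm sf}(k,L,m)$ be the infimum of the $L$-ratios of $(L,m)$-free families of $k$-sets. Put

$$a=\min\{i\ge0: i\notin L\},\qquad b=\min\{i\ge a: i\in L\text{ or }i=k\},\qquad d=k-b+a.$$

The main theorem of Janzer, Jin, Sudakov and Wu [4, Theorem 1.2] states that $r_{\rm sf}(k,L,m)=\Theta_k(m^{-d})$. We prove it in the following explicit form.

**Theorem.** *For all $k\ge1$, $m\ge2$ and $L\subseteq\{0,\dots,k-1\}$,*

$$\frac{1}{\binom kb\,(km)^{a}\,(e2^km)^{k-b}}\ \le\ r_{\rm sf}(k,L,m)\ \le\ \frac1{(m-1)^{d}}.$$

### Previous work

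For $L=\{0,\dots,k-1\}$, a lower bound of this order is the sunflower lemma of Erdős and Rado [2]. For general $L$, Füredi's semilattice lemma [3] gives the lower bound $\Omega_k(m^{-2^k})$. Kupavskii's survey [6] covers these methods, including the variant of Füredi's lemma found in [4].

The only earlier proof of the sharp exponent that I know of is the one in [4].

- Its lower bound randomly colours the ground set with "colour certificates", discards badly coloured members, and partitions the possible colour palettes into partial designs.
- Its upper bound is reduced to the case $0\notin L$, $1\in L$, with a separate case handled by the Erdős–Ko–Rado theorem. The main case occupies Appendix A of [4]. A family of trees in an auxiliary graph is constructed and shown to have nine properties. The edges are then classified as heavy or light in two stages, the second of them recursive.

### What is new

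The exponent is due to [4]. The contribution here is a simpler proof of each bound, and neither proof uses an outside result.

- **Lower bound.** One sampling rule replaces the colouring and the designs. The exponent $k-b$ appears as a quotient of two probabilities, of orders $p^k$ and $p^b$.
- **Upper bound.** The family is given by the single formula (3), and all its intersections are described by the single rule (4). There is no auxiliary graph, and one deletion step replaces the classification of edges.

The constants also improve slightly. For example, $e2^km$ replaces the factor $8e2^kkm$ of [4, Lemma 2.1].

Several ingredients are borrowed. The small covers $T(A)$ and the choice of popular elements come from [2], and are used in [4], where each member is also separated at random from its covers. The stopping rule is a form of correlated sampling, as in Broder [1] and Kleinberg and Tardos [5]. In the construction I keep two ideas from [4]: using one small and one very large alphabet, and arranging the kernels of large sunflowers in chains with sizes outside $L$. The cones in Section 3.2 are a variant of the reductions in [4].

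## 2. The lower bound

Let $\mathcal F$ be a finite nonempty $(L,m)$-free family of $k$-sets.

**Covers.** For each set $A$ with $|A|\in L$, take a maximal collection of members of $\mathcal F$ that contain $A$ and are pairwise disjoint outside $A$. It has at most $m-1$ members. Let $T(A)$ be their union with $A$ removed. Then $|T(A)|\le(m-1)(k-|A|)$. By maximality, and since $|A|<k$,

$$\text{every member of }\mathcal F\text{ that contains }A\text{ meets }T(A).\tag{1}$$

For $F\in\mathcal F$, let

$$N(F)=\Big(\bigcup_{A\subset F,\ |A|\in L,\ |A|\ge b}T(A)\Big)\setminus F.$$

Put $p=1/(2^km)$. Then $|N(F)|\le 2^k(m-1)(k-b)\le(1/p-1)(k-b)$. Since $(1-p)^{1/p-1}\ge 1/e$, we have $(1-p)^{|N(F)|}\ge e^{-(k-b)}$.

**The sampling rule.** Let $W_1,W_2,\dots$ be independent random subsets of $\bigcup\mathcal F$, each containing every element independently with probability $p$. For $F\in\mathcal F$, let $t(F)$ be the first $t$ with $|W_t\cap F|\ge b$. This is almost surely finite. *Keep* $F$ if $W_{t(F)}$ contains $F$ and is disjoint from $N(F)$.

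The set $W_{t(F)}$ is distributed as $W_1$ conditioned on $|W_1\cap F|\ge b$. Hence

$$\Pr(F\text{ is kept})=\frac{p^k(1-p)^{|N(F)|}}{\Pr(|W_1\cap F|\ge b)}\ \ge\ \frac{p^ke^{-(k-b)}}{\binom kb p^b}=\frac1{\binom kb(e2^km)^{k-b}}.\tag{2}$$

**Claim 1.** *If $F,F'$ are kept and $|F\cap F'|\ge b$, then $|F\cap F'|\notin L$.*

*Proof.* The set $W_{t(F)}$ contains $F$, so it contains at least $b$ elements of $F'$. Thus $t(F')\le t(F)$. By symmetry $t(F')=t(F)$, and so $F'\subseteq W_{t(F)}$.

Suppose $A=F\cap F'$ has size in $L$. By (1), $F'$ contains some $v\in T(A)$. As $v\notin A$, we have $v\notin F$. So $v\in N(F)\cap W_{t(F)}$, which is impossible because $F$ is kept. ∎

**Intersections of size less than $a$.** If $|S|<a$, then $|S|\in L$. By (1), some element of $T(S)$ lies in at least a $1/(km)$ fraction of the members containing $S$. Start from $S=\emptyset$ and add such an element $a$ times. This gives an $a$-set $S$, not depending on the random sets, that lies in at least $(km)^{-a}|\mathcal F|$ members.

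Any two of these members share at least $a$ elements, and $L$ contains none of $a,\dots,b-1$. By Claim 1, the kept members containing $S$ therefore form an $L$-avoiding family. By (2), its expected size is at least

$$\frac{|\mathcal F|}{\binom kb(km)^a(e2^km)^{k-b}}.$$

This proves the lower bound. ∎

## 3. The upper bound

### 3.1. The case $0\notin L$ and $1\in L$

Here $d=k-1$. Let $K=\{0,\dots,k-1\}\setminus L$. Let $\pi_1,\dots,\pi_k$ list **the elements of $K$ in decreasing order, followed by the elements of $L$ in increasing order**. This sequence first decreases and then increases. So for each $0\le c\le k$, the set

$$J_c=\{i\in[k]:\pi_i<c\}$$

is an interval of size $c$.

**The family.** Let $n$ be a positive integer. For words $x\in[m-1]^{k-1}$ and $y\in[n]^K$, define

$$F(x,y)=\{v_1(x,y),\dots,v_k(x,y)\},\qquad v_i(x,y)=\big(i,\ (x_j)_{j<i},\ (y_h)_{h\in K,\,h\le\pi_i}\big).\tag{3}$$

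Let $\mathcal F$ consist of all these $k$-sets.

Given two pairs $(x,y)$ and $(x',y')$, let $s$ be the least index at which $x,x'$ differ, and let $c$ be the least index at which $y,y'$ differ. Set $s=k$ if $x=x'$, and $c=k$ if $y=y'$. Note that $c\in K\cup\{k\}$, so $c\notin L$. Directly from (3),

$$v_i(x,y)=v_i(x',y')\iff i\in J_c\cap[s].\tag{4}$$

Thus $|F(x,y)\cap F(x',y')|=|J_c\cap[s]|$. This equals $k$ only when $s=c=k$. So distinct pairs give distinct sets, and $|\mathcal F|=(m-1)^{k-1}n^{|K|}$.

**Claim 2.** *$\mathcal F$ is $(L,m)$-free.*

*Proof.* Suppose $m$ members form a sunflower whose kernel has size in $L$. Let $P\subseteq[k]$ be the set of indices of the kernel's elements. For any two of these members, (4) gives $P=J_c\cap[s]$.

Since $0,c\notin L$, the set $P$ is neither empty nor all of $J_c$. As $J_c$ is an interval, this forces $s=\max P<k$. So $s$ is the same for every two of the members, and their $m$ words $x$ have pairwise different letters in position $s$. But there are only $m-1$ letters. ∎

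**Claim 3.** *For every $s\in[k-1]$ there is $c\in K\cup\{k\}$ with $|J_c\cap[s]|\in L$.*

*Proof.* The number $|J_c\cap[s]|$ counts the terms among $\pi_1,\dots,\pi_s$ that are less than $c$.

If $\pi_s\in K$, let $c$ be the least element of $K\cup\{k\}$ above $\pi_s$. All earlier terms are at least $c$, so the count is $1\in L$.

If $\pi_s\in L$, then $\ell=\pi_{s+1}$ is also in $L$. Let $c$ be the least element of $K\cup\{k\}$ above $\ell$. The first $s$ terms are the elements of $K$ together with the elements of $L$ below $\ell$. Those less than $c$ are exactly $0,\dots,\ell-1$, so the count is $\ell\in L$. ∎

For example, if $k=8$ and $L=\{1,2,3,6\}$, then $\pi=(7,5,4,0,1,2,3,6)$. For $s=1,\dots,7$ we take $c=8,7,5,4,4,4,7$, and the counts are $1,1,1,1,2,3,6$.

**Avoiding subfamilies are small.** Let $\mathcal I\subseteq\mathcal F$ be $L$-avoiding. For each $c\in K$, partition $\mathcal F$ into *$c$-lines*: classes of $n$ sets $F(x,y)$ in which only the letter $y_c$ varies. Call a member of $\mathcal I$ *lonely* if it is the only member of $\mathcal I$ on one of its lines. There are at most $k|\mathcal F|/n$ lines, and hence at most that many lonely members.

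For each $y$, at most one member $F(x,y)$ of $\mathcal I$ is not lonely. Suppose instead that $F(x,y)$ and $F(x',y)$ are two such members. Let $s$ be the least index at which $x,x'$ differ, and take $c$ from Claim 3. If $c=k$, put $y'=y$. Otherwise, choose another member $F(x',y')$ of $\mathcal I$ on the $c$-line through $F(x',y)$. In both cases (4) gives

$$|F(x,y)\cap F(x',y')|=|J_c\cap[s]|\in L,$$

a contradiction. Therefore

$$|\mathcal I|\le n^{|K|}+\frac{k|\mathcal F|}{n}=\Big(\frac1{(m-1)^{k-1}}+\frac kn\Big)|\mathcal F|.$$

Letting $n\to\infty$ gives $r_{\rm sf}(k,L,m)\le(m-1)^{-(k-1)}$.

### 3.2. All other $L$

We prove $r_{\rm sf}(k,L,m)\le(m-1)^{-d}$ by induction on $k$. For $k=0$ we have $d=0$, and the family $\{\emptyset\}$ suffices.

Let $k\ge1$. Put $L'=\{\ell-1:\ell\in L,\ \ell\ge1\}$, and let $a',b',d'$ be the parameters of $(k-1,L')$. Let $\mathcal G$ be a finite nonempty $(L',m)$-free family of $(k-1)$-sets. Its *cone* is obtained by adding one new element, the apex, to every member. The cone is $(L,m)$-free, and its $L$-ratio equals the $L'$-ratio of $\mathcal G$. By Section 3.1, two cases remain.

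**Case $0,1\notin L$.** Here $a'=a=0$ and $b'=b-1$, so $d'=d$. Taking cones gives

$$r_{\rm sf}(k,L,m)\le r_{\rm sf}(k-1,L',m)\le(m-1)^{-d}.$$

**Case $0\in L$.** Here $a'=a-1$ and $b'=b-1$, so $d'=d-1$. Take the union of $m-1$ copies of the cone on disjoint ground sets. A sunflower with $m$ petals has two members in the same copy. Its kernel then contains that copy's apex, so the whole sunflower lies in that copy. Hence the union is $(L,m)$-free.

Since $0\in L$, every $L$-avoiding subfamily of the union lies in a single copy. Thus

$$r_{\rm sf}(k,L,m)\le\frac{r_{\rm sf}(k-1,L',m)}{m-1}\le(m-1)^{-d}.$$

This completes the proof of the Theorem. ∎
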